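\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{xy} \xyoption{all}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Finite Dimensional Modules of Leavitt Path Algebras\\ as Functions on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ko\c{c} and \"{O}zayd\i n's classification of the finite dimensional modules of the Leavitt path algebra of a row-finite digraph. A module is restricted to one vertex on each maximal sink or cycle with finitely many predecessors, and it is recovered from this restriction as a space of functions on paths. The digraph is never modified, and nothing is used about the algebra beyond its defining relations.
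\end{abstract}

\section{Introduction}

The aim of this note is a direct proof of the classification of the finite dimensional modules of the Leavitt path algebra $L(\Gamma)$ of a row-finite digraph $\Gamma$ over a field $\F$. The classification is due to Ko\c{c} and \"{O}zayd\i n \cite[Theorems 4.3 and 4.7]{ko2}. It says that these modules form a direct sum of categories: a copy of the finite dimensional vector spaces for each maximal sink with finitely many predecessors, and a copy of the finite dimensional $\F[x,x^{-1}]$-modules for each maximal cycle with finitely many predecessors.\\

Here is the argument. Let $W$ consist of these sinks and of one vertex on each of these cycles. A dimension count shows that a finite dimensional module which vanishes on $W$ is zero (Lemma \ref{detect}). Any data prescribed on $W$ extend to a module, whose elements are functions on the paths ending in $W$ (Lemma \ref{extend}). An element $m$ of a module $M$ gives such a function, namely
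$$p\longmapsto mp .$$
This defines a homomorphism from $M$ to the extension of its restriction. The kernel and the cokernel vanish on $W$, so they are zero.\\

The original proof passes to the support subgraph of a module and identifies its Leavitt path algebra with a quotient of $L(\Gamma)$. It then shrinks this subgraph to loops and isolated vertices by a reduction algorithm, shows that each step is a Morita equivalence, and carries modules and morphisms back. Instead of reducing, one can apply the structure theorem of Abrams, Aranda Pino and Siles Molina \cite{aas08}, which expresses the Leavitt path algebra of a finite digraph whose cycles have no exits as a sum of matrix algebras over $\F$ and $\F[x,x^{-1}]$; compare \cite[Section 6]{ko1}. That route requires matrix units and the computation of corner algebras. The finite dimensional simple modules have also been obtained from the groupoid model of $L(\Gamma)$ and Steinberg's induction from isotropy groups \cite{ste10}, \cite{nn20}. The proof below needs none of these tools, and it treats sinks and cycles, objects and morphisms all at once. The Morita invariance of reduction \cite[Theorem 4.1]{ko2}, a separate result about arbitrary modules, is neither used nor reproved.\\

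Several ingredients are borrowed. Lemma \ref{quiver} is from \cite{ko1}, and so is the observation in Lemma \ref{detect} that dimensions vanish at the exits of a cycle (see \cite[Theorem 2.4 and Lemma 2.5]{ko2}). Both take a few lines and are proved here. The restriction to $W$ appears in \cite{ko2}, as an outcome of the classification. Our extension is a coinduced version of the modules of Chen \cite{che15} and of Ara and Rangaswamy \cite{ar14}; modules of functions on paths are used for other purposes in \cite{amt26} and \cite{pr26}. Comparing a module with one built from its restriction to an idempotent is a standard device, as in \cite[Chapter 6]{gre80}. Our contribution is to combine these into a proof that bypasses the structure theory.\\

Section 2 fixes the notation and records two elementary facts. Section 3 defines restriction and extension. In Section 4 we show that they are inverse equivalences (Theorem \ref{main}) and read off the indecomposables (Theorem \ref{list}). The only result we quote without proof is the structure theorem for finitely generated modules over a principal ideal domain, and it is needed only for the latter.

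\section{Preliminaries}

\subsection{Leavitt Path Algebras}

Throughout, $\Gamma=(V,E,s,t)$ is a digraph with vertices $V$, arrows $E$ and source and target maps $s,t$. It is \textbf{row-finite}: each vertex is the source of finitely many arrows. A \textit{sink} is the source of none. Paths are written from left to right, and the vertices are the paths of length $0$. A \textit{cycle} is a closed path of positive length whose arrows have distinct sources; we do not distinguish a cycle from its rotations. An \textit{exit} of a cycle is an arrow which starts on the cycle but does not belong to it.\\

The \textbf{Leavitt path algebra} $L=L(\Gamma)$ \cite{aa05}, \cite{amp07} is the $\F$-algebra with generators $v\in V$ and $e,e^*$ for $e\in E$, and relations
\begin{itemize}
\item[(V)] $vv'=\delta_{v,v'}\,v$,
\item[(E)] $(se)e=e=e(te)$ and $(te)e^*=e^*=e^*(se)$,
\item[(CK1)] $e^*e'=\delta_{e,e'}\,te$,
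\item[(CK2)] $v=\sum_{se=v}ee^*$ if $v$ is not a sink.
\end{itemize}
Omitting the generators $e^*$ and the relations involving them gives the \textbf{path algebra} $\F\Gamma$.

\subsection{$L(\Gamma)$-Modules and Quiver Representations}

Modules over $L$ or $\F\Gamma$ are right modules and are \textit{unital}, which amounts to $M=\bigoplus_{v\in V}Mv$. Submodules and quotients inherit this property. An $\F\Gamma$-module is thus a quiver representation: a family of vector spaces $Mv$ with a linear map $Mse\to Mte$ for each arrow $e$. The \textbf{support} of $M$ is $V_M=\{v\in V \mid Mv\neq0\}$.

\begin{lemma}\label{quiver}
An $L$-module is the same as an $\F\Gamma$-module $M$ such that
\begin{equation}\tag{I}
Mv\longrightarrow\bigoplus_{se=v}Mte,\qquad m\longmapsto (me)_e
\end{equation}
is bijective for every nonsink $v$. Every $\F\Gamma$-linear map between $L$-modules is $L$-linear.
\end{lemma}

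\begin{proof}
To let the $e^*$ act subject to (E) is to give, for each nonsink $v$, a linear map $(m_e)_e\mapsto\sum m_ee^*$ in the direction opposite to (I). The relations (CK1) and (CK2) say precisely that the two composites are identities. So the action of the $e^*$ exists if and only if the maps (I) are bijective, and then it is unique. A homomorphism commuting with these maps commutes with their inverses.
\end{proof}

\subsection{Maximal Sinks and Maximal Cycles}

Let $u$ be a sink or a cycle. Its \textbf{predecessors} are the vertices from which there is a path, possibly of length $0$, to $u$. A cycle \textit{connects to} $u$ if its vertices are predecessors of $u$, and $u$ is \textbf{maximal} if no cycle other than $u$ connects to it. Let $\mathcal S$ be the set of maximal sinks with finitely many predecessors and $\mathcal T$ the set of maximal cycles with finitely many predecessors.\\

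Choose a base vertex on each cycle in $\mathcal T$, and let $W$ consist of these vertices together with $\mathcal S$. If $w$ is a base vertex then $C_w$ denotes its cycle, read starting at $w$. If $w\in\mathcal S$ then $C_w:=w$, a path of length $0$. Let $P$ be the set of paths whose last vertex, and no earlier vertex, lies in $W$. We write $P_w$ for the paths in $P$ ending at $w$, and $P_w^v$ for those among them starting at $v$.

\begin{lemma}\label{paths}
Let $w\in W$.

(a) Every path ending at $w$ has the form $qC_w^k$ with $q\in P_w$ and $k\geq0$. Here $q$ is unique, and so is $k$ unless $w$ is a sink.

(b) $P_w$ is finite.
\end{lemma}

\begin{proof}
(a) Cut the path at its first visit to $W$, say at $w'$. This gives $qr$ with $q\in P$. Suppose that $r$ has positive length, as otherwise we are done. Then $w'$ is not a sink, so $C_{w'}$ is a cycle from which $w$ can be reached. Maximality gives $w'=w$, so $r$ is closed. Each arrow of a closed path lies on a cycle, and by maximality again this cycle is $C_w$. Hence $r$ is a power of $C_w$. For uniqueness, note that $q$ must be the segment up to the first visit to $W$.

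(b) A path in $P_w$ with a repeated vertex would contain a cycle, necessarily $C_w$, and so it would visit $w$ before its end. Thus the vertices of a path in $P_w$ are distinct predecessors of $w$. There are finitely many predecessors, each emitting finitely many arrows.
\end{proof}

\section{Restriction and Extension}

Write $\mathfrak M^{fd}_A$ for the category of finite dimensional modules of an algebra $A$, and let
$$\mathfrak N:=\Big(\bigoplus_{\mathcal S}\mathfrak M^{fd}_{\F}\Big)\oplus\Big(\bigoplus_{\mathcal T}\mathfrak M^{fd}_{\F[x,x^{-1}]}\Big).$$
We view an object of $\mathfrak N$ as a family $N=(N_w)_{w\in W}$ of finite dimensional $\F[x,x^{-1}]$-modules, almost all zero, where $x$ acts as the identity if $w$ is a sink. Morphisms are families of module homomorphisms.\\

Let $M$ be a finite dimensional $L$-module. By (I), each arrow $e$ maps $Mse$ onto $Mte$. Hence $C_w$ maps $Mw$ onto itself and is therefore invertible on $Mw$. The \textbf{restriction} of $M$ is the object $\Res M:=(Mw)_{w\in W}$ of $\mathfrak N$, with $x$ acting on $Mw$ as $C_w$.

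\begin{lemma}\label{detect}
If $M$ is a nonzero finite dimensional $L$-module then $Mw\neq0$ for some $w\in W$.
\end{lemma}

\begin{proof}
Put $d(v)=\dim Mv$. By (I),
\begin{equation}\label{dim}
d(v)=\sum_{se=v}d(te)\qquad\text{for every nonsink } v .
\end{equation}
So each nonsink in the finite nonempty set $V_M$ emits an arrow into $V_M$. Following such arrows we find a sink or a cycle $u$ inside $V_M$. It suffices to show that $u\in\mathcal S\cup\mathcal T$.

By (\ref{dim}), $d$ does not increase along paths. Hence all predecessors of $u$ are in $V_M$, and there are finitely many of them. Also $d$ is constant on any cycle $D$, so (\ref{dim}) forces $d(te)=0$ for every exit $e$ of $D$. Suppose that a cycle $D\neq u$ connects to $u$. Take a path from $D$ to $u$, followed by a turn around $u$ if $u$ is a cycle. Some arrow of this path is not on $D$. The first such arrow $e$ is an exit of $D$, yet $te$ is a predecessor of $u$ and so $d(te)>0$. This contradiction shows that $u$ is maximal.
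\end{proof}

The \textbf{extension} $\widehat N$ of an object $N$ of $\mathfrak N$ is the vector space of all functions $\varphi$ on the set of paths ending in $W$ such that
\begin{equation}\label{rule}
\varphi(p)\in N_w\quad\text{and}\quad\varphi(pC_w)=\varphi(p)x,\qquad\text{where } w=tp .
\end{equation}
A path $a$ acts on $\widehat N$ by
$$(\varphi a)(p):=\begin{cases}\varphi(ap)&\text{if } ta=sp,\\ 0&\text{otherwise.}\end{cases}$$
This preserves (\ref{rule}) and defines a right action of $\F\Gamma$. The subspace $\widehat Nv$ consists of the functions supported on paths starting at $v$.

\begin{lemma}\label{extend}
$\widehat N$ is a finite dimensional $L$-module, and the evaluations $\varphi\mapsto\varphi(w)$ give an isomorphism $\Res\widehat N\cong N$.
\end{lemma}

\begin{proof}
By Lemma \ref{paths}(a), the values of $\varphi$ on $P$ can be chosen freely, and they determine the others through $\varphi(qC_w^k)=\varphi(q)x^k$. By Lemma \ref{paths}(b), only finitely many $q\in P$ have $N_{tq}\neq0$. So $\widehat N$ is finite dimensional and is the direct sum of the spaces
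\begin{equation}\label{coord}
\widehat Nv\;\cong\;\bigoplus_{w\in W}\;\bigoplus_{q\in P_w^v}N_w .
\end{equation}
The only path in $P$ starting at $w\in W$ is $w$ itself. Hence $\varphi\mapsto\varphi(w)$ is a bijection $\widehat Nw\to N_w$. It respects $x$ because $(\varphi C_w)(w)=\varphi(C_w)=\varphi(w)x$.

By Lemma \ref{quiver} it remains to check (I) at a nonsink $v$. The paths of positive length from $v$ to $W$ are the paths $ep$, where $se=v$ and $p$ runs from $te$ to $W$. So an element of $\bigoplus_{se=v}\widehat Nte$ is the same as a function on these paths satisfying (\ref{rule}). Since $(\varphi e)(p)=\varphi(ep)$, the map (I) just forgets the value of $\varphi$ on the path $v$ of length $0$. If $v\notin W$ there is no such value. If $v\in W$ then $C_v$ has positive length, and (\ref{rule}) holds at $p=v$ for exactly one value, namely $\varphi(v)=\varphi(C_v)x^{-1}$. In both cases (I) is bijective.
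\end{proof}

\section{The Classification of the Finite Dimensional Representations}

Restriction and extension are linear functors: a homomorphism of $L$-modules is restricted to the spaces $Mw$, and a morphism of $\mathfrak N$ is applied to the values of functions.

\begin{theorem}\label{main}
For every row-finite digraph $\Gamma$, restriction and extension are mutually inverse equivalences of categories
$$\mathfrak M^{fd}_{L(\Gamma)}\;\simeq\;\Big(\bigoplus_{\mathcal S}\mathfrak M^{fd}_{\F}\Big)\oplus\Big(\bigoplus_{\mathcal T}\mathfrak M^{fd}_{\F[x,x^{-1}]}\Big).$$
\end{theorem}

\begin{proof}
The isomorphism $\Res\widehat N\cong N$ of Lemma \ref{extend} is natural in $N$. Conversely, let $M$ be a finite dimensional $L$-module and $N=\Res M$. Define
$$\eta:M\longrightarrow\widehat N,\qquad \eta(m)(p):=mp .$$
The function $\eta(m)$ satisfies (\ref{rule}) since $x$ acts on $Mw$ as $C_w$. The map $\eta$ is natural in $M$. It is $\F\Gamma$-linear since $(ma)p=m(ap)$, hence $L$-linear by Lemma \ref{quiver}. For $w\in W$ and $m\in Mw$ we have $\eta(m)(w)=m$, so $\eta$ maps $Mw$ bijectively onto $\widehat Nw$ by Lemma \ref{extend}. Thus the kernel and the cokernel of $\eta$ are finite dimensional $L$-modules vanishing at every $w\in W$. Both are zero by Lemma \ref{detect}.
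\end{proof}

The list of all finite dimensional modules is now a matter of linear algebra.

\begin{theorem}\label{list}
Every finite dimensional $L(\Gamma)$-module has a functorial decomposition $M=\bigoplus_{w\in W}M_{\leadsto w}$ with
$$\dim (M_{\leadsto w}\,v)=|P_w^v|\,\dim Mw\qquad\text{for all } v\in V .$$
In particular the support of a nonzero summand $M_{\leadsto w}$ is the set of predecessors of $w$.

(i) If $w$ is a sink then $\dim Mw$ determines $M_{\leadsto w}$ up to isomorphism. This summand is simple if $\dim Mw=1$ and is not indecomposable otherwise.

(ii) If $w$ is on a cycle then $M_{\leadsto w}$ is the direct sum of primary submodules indexed by the irreducible polynomials $f\in\F[x]$ with $f(0)=1$. The $f$-primary submodule is a direct sum of indecomposables, and the possible indecomposables correspond bijectively to the integers $n\geq1$. The one corresponding to $n$ is the extension of $\F[x,x^{-1}]/(f^n)$ placed at $w$. It is simple if and only if $n=1$.

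The multiplicity of each indecomposable in $M$ is uniquely determined.
\end{theorem}

\begin{proof}
The object $\Res M$ is functorially the direct sum of its components $Mw$. Let $M_{\leadsto w}$ be the preimage under $\eta$ of the extension of the component at $w$. The dimension formula is (\ref{coord}), and by Lemma \ref{paths}(a) the set $P_w^v$ is nonempty exactly when $v$ is a predecessor of $w$.

The equivalence of Theorem \ref{main} preserves direct sums, indecomposables and simples, so the remaining claims may be checked on $Mw$. For a sink they are statements about vector spaces. For a cycle, the ring $\F[x,x^{-1}]$ is a principal ideal domain, and each of its maximal ideals is generated by a unique irreducible $f\in\F[x]$ with $f(0)=1$. By the structure theorem, a finite dimensional module over it is the direct sum of its primary components. Moreover the $f$-primary component is a direct sum, with unique multiplicities, of the pairwise nonisomorphic indecomposables $\F[x,x^{-1}]/(f^n)$, and such a module is simple exactly when $n=1$.
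\end{proof}

The action of the arrows is visible in the coordinates (\ref{coord}). If $se\notin W$ then $q\mapsto eq$ sends $P_w^{te}$ into $P_w^{se}$, and $e$ acts as the corresponding coordinate projection. If $se=w\in W$ and $q\in P$ starts at $te$, then $eq=C_w$ by the proof of Lemma \ref{paths}(a). So the first arrow of $C_w$ acts as $x$, and the other arrows starting at $w$ act as zero.

\begin{example}
In the digraph
$$\xymatrix{ \bullet^{y} & \bullet^{v} \ar[l]_{h} \ar@/^/[r]^{a} \ar@/_/[r]_{b} & \bullet^{w} \ar@(ul,ur)^{c} \ar[r] & \bullet^{z} }$$
the sink $z$ is not maximal, $W=\{y,w\}$ and $P=\{y,h,w,a,b\}$. A finite dimensional module is given by a vector space $N_y$ and a vector space $N_w$ with an automorphism $x$. It is $N_y\oplus N_w\oplus N_w$ at $v$ and $0$ at $z$. The arrows $h,a,b$ are the three projections, and $c$ acts as $x$.
\end{example}

Finally, the description of dimension functions in \cite[Theorem 3.7]{ko2}, obtained there from the reduction algorithm, also follows. A \textbf{dimension function} is a map $d:V\to\mathbb N$ satisfying (\ref{dim}).

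\begin{corollary}
If $\Gamma$ is finite then $d\mapsto d|_W$ is an isomorphism from the monoid of dimension functions to $\mathbb N^W$. Its inverse is given by $d(v)=\sum_{w\in W}|P_w^v|\,d(w)$.
\end{corollary}

\begin{proof}
Given $d$, choose vector spaces of dimensions $d(v)$ and arbitrary bijections (I). By Lemma \ref{quiver} this defines a finite dimensional $L$-module, and Theorem \ref{list} gives the formula. By Lemma \ref{extend}, any values on $W$ occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aa05} G. Abrams, G. Aranda Pino, \textit{The Leavitt path algebra of a graph}, J. Algebra 293 (2005), 319--334.

\bibitem{aas08} G. Abrams, G. Aranda Pino, M. Siles Molina, \textit{Locally finite Leavitt path algebras}, Israel J. Math. 165 (2008), 329--348.

\bibitem{amt26} G. Abrams, F. Mantese, A. Tonolo, \textit{The injective envelope of simple modules over Leavitt path algebras II: simples arising from exclusive cycles}, arXiv:2609.00952.

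\bibitem{amp07} P. Ara, M. A. Moreno, E. Pardo, \textit{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{ar14} P. Ara, K. M. Rangaswamy, \textit{Finitely presented simple modules over Leavitt path algebras}, J. Algebra 417 (2014), 333--352.

\bibitem{che15} X.-W. Chen, \textit{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015), 549--574.

\bibitem{gre80} J. A. Green, \textit{Polynomial Representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{ko1} A. Ko\c{c}, M. \"{O}zayd\i n, \textit{Representations of Leavitt path algebras}, arXiv:1510.03382.

\bibitem{ko2} A. Ko\c{c}, M. \"{O}zayd\i n, \textit{Finite dimensional representations of Leavitt path algebras}, arXiv:1607.04622.

\bibitem{nn20} Q. L. Nguyen, B. V. Nguyen, \textit{On induced graded simple modules over graded Steinberg algebras with applications to Leavitt path algebras}, arXiv:2006.09931.

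\bibitem{pr26} E. Pacheco, K. M. Rangaswamy, \textit{Simple modules over Leavitt path algebras generated by indicator functions on paths}, arXiv:2611.08344.

\bibitem{ste10} B. Steinberg, \textit{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010), 689--727.

\end{thebibliography}

\end{document}
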